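# Merging two shuffles: a short proof of the refined Jackson formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi and Morales proved that the number of colored factorizations of an $n$-cycle into $k$ factors, with prescribed sizes of the color classes, depends only on the number of colors of each factor. Combined with Jackson's formula, this gives a closed expression for that number. We prove the closed expression directly, for all $k$, and so obtain both the symmetry and Jackson's formula. The proof uses only finite probability and quotes no other result. It applies one lemma twice: uniform permutations of two random sets can be replaced by a uniform permutation of a single random set. We also give a short, independent proof of the "probabilistic puzzle" of Bernardi and Morales.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$ and compose permutations from right to left. Let $\gamma=(\gamma_1,\dots,\gamma_p)$ be a composition of $n$, that is, a sequence of positive integers with sum $n$. A *colored permutation of type $\gamma$* consists of an ordered partition $(B_1,\dots,B_p)$ of $[n]$ with $|B_j|=\gamma_j$, together with a permutation preserving every block $B_j$. Equivalently, the cycles of the permutation are colored so that $\gamma_j$ points have color $j$.

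Let $c(\gamma^{(1)},\dots,\gamma^{(k)})$ be the number of $k$-tuples of colored permutations, of types $\gamma^{(1)},\dots,\gamma^{(k)}$, whose product is $(1,2,\dots,n)$.

Let $\mathcal M^m_{q_1,\dots,q_k}$ be the set of $m$-tuples $(R_1,\dots,R_m)$ of proper subsets of $[k]$ such that each $t\in[k]$ lies in exactly $q_t$ of the subsets. Write $M^m_{q_1,\dots,q_k}$ for its cardinality.

**Theorem 1** (Bernardi–Morales [1, Corollary 1.4]). *Let $n,k\ge1$, and let $\gamma^{(t)}$ be a composition of $n$ with $p_t$ parts for each $t\in[k]$. Then*

$$
c(\gamma^{(1)},\dots,\gamma^{(k)})=\frac{n!^{\,k-1}\,M^{n-1}_{p_1-1,\dots,p_k-1}}{\prod_{t=1}^k\binom{n-1}{p_t-1}}.
$$

This statement contains two theorems, and we assume neither of them.

* The right side depends only on $p_1,\dots,p_k$. This is the **symmetry property** [1, Theorem 1.3].
* There are $\binom{n-1}{p-1}$ compositions of $n$ with $p$ parts. Summing over them shows that there are $n!^{\,k-1}M^{n-1}_{p_1-1,\dots,p_k-1}$ colored factorizations with $p_1,\dots,p_k$ colors. This is **Jackson's formula** ([6]; [1, Theorem 1.2]).

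### Previous proofs

*By characters.* Jackson [6] proved his formula using the irreducible characters of the symmetric group. As noted in [1], this method also gives Theorem 1. Vassilieva [9, §2] carries it out for $k=2$. The computation is short, but it rests on the Frobenius formula, the values of the irreducible characters on an $n$-cycle, the correspondence between characters and Schur functions, and the expansion of Schur functions by Kostka numbers. The answer emerges from an alternating sum.

*By combinatorics.* For $k=2,3$ there are bijective proofs, due to Schaeffer and Vassilieva [8, 10] for Jackson's formula and to Morales and Vassilieva [7] for Theorem 1.

For general $k$, Bernardi and Morales [1] encode factorizations as maps on surfaces. They pass to tree-rooted constellations by the BEST theorem and prove the symmetry by regluing hyperedges. Further bijections, through "nebulas" and "biddings", reduce Jackson's formula to a statement about random trees. They prove that statement in a second paper [2], using determinants of events and sign-reversing involutions.

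Vassilieva [11] gives another bijection for all $k$. It yields a sum of determinants, which she matches with Jackson's formula for $k=2,3$. She takes the symmetry from [1].

The 2022 survey [5, §4.1] calls the proof in [1, 2] a "tour de force" and says of Jackson's formula: "It is open to find a simple combinatorial proof of this result."

### What is new

The contribution is the proof in Section 2, which is self-contained. It uses no characters, symmetric functions, maps, trees, determinants, generating functions or alternating sums.

Its main ingredient, which to my knowledge is new, is the merging lemma (Lemma 3). Applied to disjoint sets, this lemma gives the symmetry. Applied to independent sets, it gives Jackson's formula. The proof is a direct computation of probabilities rather than a bijection, and it bypasses the bijections of [1].

Two of the tools are classical: erasing points from cycles, and revealing a random permutation one value at a time. For the use of the first in factorization problems, going back to Boccara, see [3, §1.6]. Reducing to the types $(n-p+1,1,\dots,1)$ is suggested in a remark in [1, §4], where the authors report that it led them only to another probabilistic puzzle.

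Section 3 gives a short proof of the random-tree statement [1, Theorem 1.6]. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Call a permutation *long* if it has exactly one cycle. For a nonempty set $A$, a *shuffle* $\pi_A$ is a uniformly random permutation of $A$, fixing all other points. Different shuffles are always independent once their sets are given.

### 2.1. Restatement

There are $\binom{n}{\gamma_1,\dots,\gamma_p}\gamma_1!\cdots\gamma_p!=n!$ colored permutations of each type $\gamma$. Let $\pi_1,\dots,\pi_k$ be independent uniform colored permutations of types $\gamma^{(1)},\dots,\gamma^{(k)}$. By conjugation, all $(n-1)!$ long permutations have the same number of colored factorizations. Hence

$$
\mathbb P(\pi_1\cdots\pi_k\text{ is long})=\frac{(n-1)!}{n!^{\,k}}\;c(\gamma^{(1)},\dots,\gamma^{(k)}).
$$

Let $T_1,\dots,T_k$ be independent uniform subsets of $[n-1]$ with $|T_t|=n-p_t$. There are $\prod_t\binom{n-1}{p_t-1}$ choices. The sets cover $[n-1]$ exactly when each $R_i=\{t: i\notin T_t\}$ is a proper subset of $[k]$, so $M^{n-1}_{p_1-1,\dots,p_k-1}$ of the choices are covers. Thus Theorem 1 says that

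$$
\mathbb P(\pi_1\cdots\pi_k\text{ is long})=\frac1n\,\mathbb P\big(T_1\cup\dots\cup T_k=[n-1]\big). \tag{1}
$$

### 2.2. One shuffle and two shuffles

For a permutation $\sigma$ and a nonempty set $W$ of points, let $\sigma_W$ be the permutation of $W$ obtained by erasing all other points from the cycles of $\sigma$. If $\pi$ fixes every point outside $W$, then

$$
\sigma\pi\text{ is long}\iff W\text{ meets every cycle of }\sigma\text{, and }\sigma_W\pi\text{ is long on }W. \tag{2}
$$

Indeed, $\sigma\pi$ agrees with $\sigma$ outside $W$. So the two have the same cycles avoiding $W$, and $(\sigma\pi)_W=\sigma_W\pi$.

A uniform permutation of $a$ points is long with probability $1/a$. Therefore (2) gives

$$
\mathbb P(\sigma\pi_A\text{ is long})=
\begin{cases}1/|A|&\text{if $A$ meets every cycle of }\sigma,\\ 0&\text{otherwise.}\end{cases} \tag{3}
$$

**Lemma 2.** *Let $A,B$ be fixed sets of sizes $a,b\ge1$, and let $\rho$ be a permutation of $A\cup B$. Then*

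$$
\mathbb P(\rho\,\pi_B\pi_A\text{ is long on }A\cup B)=\frac{|A\cap\rho(B)|}{ab}.
$$

*Proof.* Put $\tau=\rho\pi_B$. Its restriction to $B$ is a uniform bijection $B\to\rho(B)$. By (3), we must show that with probability $|A\cap\rho(B)|/b$, no cycle of $\tau$ avoids $A$.

A cycle avoiding $A$ lies in $B$, hence also in $\tau(B)=\rho(B)$. So the cycles avoiding $A$ are those contained in $D=\rho(B)\setminus A$. Note that $D\subseteq B$.

Reveal the arrows $z\to\tau(z)$ for $z\in D$, one at a time. When we come to $z$, consider the maximal path of revealed arrows ending at $z$, which may be just the point $z$. Its first point lies in $D\subseteq\rho(B)$ and has not yet been used as a value of $\tau$. That point is the only choice of $\tau(z)$ that closes a cycle. So the probability of never closing a cycle is

$$
\frac{b-1}{b}\cdot\frac{b-2}{b-1}\cdots\frac{b-|D|}{b-|D|+1}=\frac{b-|D|}{b}=\frac{|A\cap\rho(B)|}{b}.\qquad\square
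$$

### 2.3. The merging lemma

For random permutations $\pi,\pi'$ of $[n]$, write $\pi\sim\pi'$ if

$$
\mathbb P(\sigma\pi\text{ is long})=\mathbb P(\sigma\pi'\text{ is long})\quad\text{for every fixed permutation }\sigma.
$$

This relation is preserved by taking mixtures, so it may be checked after conditioning. Moreover, replacing one factor in a product of independent random permutations by an equivalent factor gives an equivalent product. To see this, condition on the other factors and note that $\sigma\pi\sigma'$ is conjugate to $\sigma'\sigma\pi$.

**Lemma 3.** *Fix $W\subseteq[n]$ of size $w$, and integers $1\le a,b\le w$ with $a+b\ge w$. Let $(A,B)$ be uniform among the pairs with $|A|=a$, $|B|=b$ and $A\cup B=W$. Obtain $W'$ from $W$ by deleting a uniformly chosen point with probability*

$$
\varepsilon=\frac{(w-a)(w-b)}{ab},
$$

*and deleting nothing otherwise. Then $\pi_B\pi_A\sim\pi_{W'}$.*

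*Proof.* The case $w=1$ is trivial, so let $w\ge2$. Fix $\sigma$. We may assume that $W$ meets every cycle of $\sigma$, since otherwise both probabilities vanish by (2). Let $\mu$ be the proportion of points of $W$ moved by $\sigma_W$.

Given $A$ and $B$, choose $x\in A$ and $y\in B$ uniformly and independently. By (2) and Lemma 2,

$$
\mathbb P(\sigma\pi_B\pi_A\text{ is long})=\mathbb P\big(\sigma_W(y)=x\big).
$$

The event $x=y$ has probability $q=(a+b-w)/(ab)$, and $\varepsilon=1-qw$. The law of $(x,y)$ is invariant under relabelling $W$. So given $x=y$, this point is uniform in $W$, and given $x\ne y$, the pair is uniform among ordered pairs of distinct points. Therefore

$$
\mathbb P\big(\sigma_W(y)=x\big)=q(1-\mu)+(1-q)\frac{\mu}{w-1}=\frac{1-\varepsilon}{w}+\frac{\varepsilon\mu}{w-1}.
$$

For $z\in W$, the set $W\setminus\{z\}$ still meets every cycle of $\sigma$ exactly when $\sigma_W$ moves $z$. So by (3), the last expression equals $\mathbb P(\sigma\pi_{W'}\text{ is long})$. $\square$

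### 2.4. Applying the lemma twice

For $0\le r\le n-1$, let $Z_r$ denote a shuffle of a uniformly random $(r+1)$-element subset of $[n]$. If the index $r$ is random, it is chosen first. Different factors $Z$ in a product are independent.

**Disjoint sets.** *A uniform colored permutation $\pi$ of type $(\gamma_1,\dots,\gamma_p)$ satisfies*

$$
\pi\sim Z_{n-p}. \tag{4}
$$

Indeed, $\pi$ is the product of the commuting shuffles of the blocks of a uniform ordered partition $(B_1,\dots,B_p)$ of this type. Fix $j\ge2$ and condition on all blocks except $B_1$ and $B_j$. Lemma 3 applies to these two blocks with $\varepsilon=1$. It replaces their shuffles by one shuffle of their union minus a uniform point.

This amounts to replacing the parts $(\gamma_1,\gamma_j)$ by $(\gamma_1+\gamma_j-1,\,1)$. Doing so for $j=2,\dots,p$ leads to the type $(n-p+1,1,\dots,1)$, which gives $Z_{n-p}$. This proves (4), and with it the symmetry property.

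**Independent sets.** *If $S,T$ are independent uniform subsets of $[n-1]$ of sizes $s,r$, then*

$$
Z_sZ_r\sim Z_{|S\cup T|}. \tag{5}
$$

Write $Z_sZ_r=\pi_B\pi_A$, where $B,A$ are independent uniform subsets of $[n]$ of sizes $s+1,r+1$. Conditioning on $W=A\cup B$ and applying Lemma 3 gives $Z_sZ_r\sim\pi_{W'}$. The law of $W'$ is invariant under relabelling $[n]$, so $W'$ is uniform given its size. It remains to show that $|W'|$ has the law of $1+|S\cup T|$.

Choose $x\in A$ and $y\in B$ uniformly and independently. Let $B^*$ be the image of $B$ under the transposition of $x$ and $y$, taken to be the identity if $x=y$. Then

$$
A\cup B^*=\begin{cases}W\setminus\{y\}&\text{if }x\notin B\text{ and }y\notin A,\\ W&\text{otherwise.}\end{cases}
$$

Given $A$ and $B$, the first case has probability exactly $\varepsilon$. So $|A\cup B^*|$ has the same law as $|W'|$.

On the other hand, condition on $x$ and $y$. Both $A$ and $B^*$ contain $x$. The sets $B^*\setminus\{x\}$ and $A\setminus\{x\}$ are independent uniform subsets, of sizes $s$ and $r$, of the $(n-1)$-element set $[n]\setminus\{x\}$. So $|A\cup B^*|$ also has the law of $1+|S\cup T|$. This proves (5).

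**Conclusion.** Each union $T_1\cup\dots\cup T_t$ is uniform given its size and is independent of $T_{t+1}$. So (4), followed by $k-1$ applications of (5), gives

$$
\pi_1\cdots\pi_k\ \sim\ Z_{n-p_1}\cdots Z_{n-p_k}\ \sim\ Z_{|T_1\cup\dots\cup T_k|}.
$$

Take $\sigma$ to be the identity. By (3), $Z_r$ is long with probability $1/n$ if $r=n-1$, and with probability $0$ otherwise. This is (1), and Theorem 1 is proved. $\blacksquare$

*Remark.* Taking $\sigma$ long in (4) shows that the product of a fixed long cycle and a uniform colored permutation of any type with $p$ parts is long with probability $1/(n-p+1)$. This recovers a theorem of Féray and Vassilieva [4].

## 3. A complement: the probabilistic puzzle

The remaining theorem in the introduction of [1] is shown there to be equivalent to Jackson's formula, and is proved directly for all $k$ in [2]. Like [2], we start from the matrix-tree theorem. We then replace the sign-reversing involutions by the observation that a certain determinant is affine in each variable.

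Read the elements of $[k]$ modulo $k$. For $R\subsetneq[k]$, let $\nu_R(t)$ be the first of $t,t+1,t+2,\dots$ that is not in $R$. Define

$$
\alpha(t,R)=\begin{cases}t-1&\text{if }t\in R,\\ \nu_R(t+1)-1&\text{if }t\notin R.\end{cases}
$$

Then $\alpha(\cdot,R)$ is a permutation of $[k]$. It has one cycle for each $t\notin R$, supported on the cyclic interval from $t$ to $\nu_R(t+1)-1$.

**Theorem 4** ([1, Theorem 1.6]; [2]). *Let $k\ge2$ and $n\ge1$, and suppose $\mathcal M^n_{p_1,\dots,p_k}$ is nonempty. Choose $(R_1,\dots,R_n)$ uniformly in this set. Independently, choose $(i_1,\dots,i_{k-1})$ uniformly in $[n]^{k-1}$. Then the edges $\{t,\alpha(t,R_{i_t})\}$, for $1\le t<k$, form a tree on $[k]$ with probability $\mathbb P(|R_1|=k-1)$.*

*Proof.* Let $e_1,\dots,e_k$ be the rows of the $k\times k$ identity matrix $I$, and let $J$ consist of its first $k-1$ rows. Let $P(R)$ be the matrix whose row $t$ is $e_{\alpha(t,R)}$, and put $L(R)=J(I-P(R))J^{\mathsf T}$.

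The directed matrix-tree theorem [12, Theorem 5.6.4] counts the ways to choose one outgoing arc at each non-root vertex of a digraph so that the chosen arcs form a tree. The count is the determinant of the out-degree Laplacian with the root's row and column deleted.

Apply it to the arcs $t\to\alpha(t,R_i)$, with root $k$. The number of tuples $(i_1,\dots,i_{k-1})$ giving a tree is $\det\sum_iL(R_i)$. In particular, $\det L(R)$ is $1$ if $\alpha(\cdot,R)$ is long, that is, if $|R|=k-1$, and is $0$ otherwise. So we must prove

$$
\mathbb E\det\big(L(R_1)+\dots+L(R_n)\big)=n^{k-1}\,\mathbb E\det L(R_1). \tag{6}
$$

*Extending $L$.* Let $C$ be the matrix whose row $t$ is $e_{t+1}$. For $x\in[0,1]^k$ other than $(1,\dots,1)$, put $X=\operatorname{diag}(x)$. Then $\det(I-XC)=1-x_1\cdots x_k\neq0$, so we may define

$$
N(x)=(I-XC)^{-1}(I-X).
$$

The rows of this matrix satisfy $N_t=(1-x_t)e_t+x_tN_{t+1}$. At the indicator vector $x=\mathbf 1_R$ we therefore have $N_t=e_{\nu_R(t)}$. Checking the cases $t\in R$ and $t\notin R$ gives $P(R)=(I+CN-N)C^{-1}$. Hence $L(R)=\Lambda(\mathbf 1_R)$, where

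$$
\Lambda(x)=K+U\,N(x)\,V,\qquad K=J(I-C^{-1})J^{\mathsf T},\quad U=J(I-C),\quad V=C^{-1}J^{\mathsf T}.
$$

*Averaging one set.* For any fixed $(k-1)\times(k-1)$ matrix $H$, block elimination gives

$$
(1-x_1\cdots x_k)\det\big(H+\Lambda(x)\big)=\det\begin{pmatrix}I-XC&-(I-X)V\\ U&H+K\end{pmatrix}.
$$

Call the right side $F(x)$. The variable $x_t$ occurs only in row $t$, so $F$ is a polynomial of degree at most one in each variable. Also $F(1,\dots,1)=0$, because the first $k$ rows then sum to zero.

Fix $x\in(0,1)^k$, and let $R$ contain each $t$ independently with probability $x_t$. Since $F$ is affine in each variable, $F(x)=\mathbb E\,F(\mathbf 1_R)$. Dividing by $1-x_1\cdots x_k=\mathbb P(R\ne[k])$ gives

$$
\mathbb E\big[\det(H+L(R))\ \big|\ R\ne[k]\big]=\det\big(H+\Lambda(x)\big). \tag{7}
$$

*Averaging all the sets.* First let $R_1,\dots,R_n$ be independent with this conditional law. Applying (7) to one $R_i$ at a time shows that both sides of (6) equal $\det(n\Lambda(x))$.

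Under this law, a tuple in $\mathcal M^n_{q_1,\dots,q_k}$ has probability $\prod_t y_t^{q_t}$, where $y_t=x_t/(1-x_t)$, times a factor common to all tuples. After cancelling that factor, (6) becomes an identity of polynomials in $y$, valid on $(0,\infty)^k$. Comparing the coefficients of $\prod_t y_t^{p_t}$ gives (6) for the uniform law on $\mathcal M^n_{p_1,\dots,p_k}$. $\blacksquare$

## References

1. O. Bernardi and A. H. Morales, *Bijections and symmetries for the factorizations of the long cycle*, Adv. in Appl. Math. 50 (2013). arXiv:1112.4970.
2. O. Bernardi and A. H. Morales, *Some probabilistic trees with algebraic roots*, Electron. J. Combin. 23 (2016). arXiv:1501.01135.
3. A. Desai, *Separation probabilities for products of two random cycles*. arXiv:2612.04448.
4. V. Féray and E. A. Vassilieva, *Bijective enumeration of some colored permutations given by the product of two long cycles*, Discrete Math. 312 (2012). arXiv:1006.3474.
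5. A. M. Foley, A. H. Morales, A. Rattan and K. Yeats, *Combinatorial and algebraic enumeration: a survey of the work of Ian P. Goulden and David M. Jackson*. arXiv:2209.10075.
6. D. M. Jackson, *Some combinatorial problems associated with products of conjugacy classes of the symmetric group*, J. Combin. Theory Ser. A 49 (1988).
7. A. H. Morales and E. A. Vassilieva, *Direct bijective computation of the generating series for 2 and 3-connection coefficients of the symmetric group*. arXiv:1101.3614.
8. G. Schaeffer and E. A. Vassilieva, *A bijective proof of Jackson's formula for the number of factorizations of a cycle*, J. Combin. Theory Ser. A 115 (2008).
9. E. A. Vassilieva, *Explicit monomial expansions of the generating series for connection coefficients*. arXiv:1111.6215.
10. E. A. Vassilieva, *Bijective enumeration of 3-factorizations of an N-cycle*, Ann. Comb. 16 (2012). arXiv:1211.7329.
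11. E. A. Vassilieva, *Long cycle factorizations: bijective computation in the general case*, FPSAC 2013. arXiv:1211.6066.
12. R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
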